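\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremOne}{Theorem 1}
\newtheorem*{theoremTwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\W}{\mathcal{W}}

\title[Locally modular theories and model completeness]{Locally modular strongly minimal theories are model complete after naming constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the elementary diagram of any model of a locally modular strongly minimal theory is model complete, whatever the signature. Thus such a theory is $\Sigma_3$-axiomatizable, and it is recursive in $0''$ if it has a recursive model. This extends the theorem of Goncharov, Harizanov, Laskowski, Lempp, and McCoy on disintegrated theories.

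We deduce that every uncountably categorical theory satisfying Zilber's trichotomy is $\Sigma_n$-axiomatizable for some $n$, and so is arithmetical if it has a recursive model.
\end{abstract}

\maketitle

\section{Introduction}

The pregeometry of a strongly minimal structure depends only on its definable sets, while quantifier complexity depends on which of those sets are placed in the signature. There is nonetheless a connection between the two. Goncharov, Harizanov, Laskowski, Lempp, and McCoy \cite{GHLLM} showed that if $T$ is strongly minimal and disintegrated, then the elementary diagram $T(M)$ of each model $M$ is model complete. It follows that $T$ is $\Sigma_3$-axiomatizable, and that one recursive model is enough to make all countable models $0''$-decidable. Dolich, Laskowski, and Raichev \cite{DLR} extended this to disintegrated uncountably categorical theories of Morley rank $1$, and Laskowski \cite{Las} later gave more explicit proofs of both results.

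Some hypothesis is needed for any theorem of this kind. Marker \cite{Mar} built, for each $n$, an almost strongly minimal theory which is not $\Sigma_n$-axiomatizable, and Goncharov and Khoussainov \cite{GK} used his method to give uncountably categorical theories of each degree $0^{(n)}$ with recursive models. Andrews \cite{And} went on to give a strongly minimal theory of degree $0^{(\omega)}$ with recursive models. This theory is not $\Sigma_n$-axiomatizable for any $n$. It comes from Hrushovski's construction \cite{Hru}, so it lies outside Zilber's trichotomy of disintegrated, locally modular, and field-like theories.

This leaves two questions. Is the theorem of \cite{GHLLM} true of all locally modular strongly minimal theories? And must an uncountably categorical theory of unbounded quantifier complexity violate the trichotomy? The closest result on the first question that we know of is due to Andrews and Medvedev \cite{AM}. In computing recursive spectra, they obtained a form of quantifier elimination, after naming parameters, for locally modular strongly minimal \emph{groups} in a finite signature. In general a non-disintegrated locally modular theory only interprets a group, and there is no evident bound on the number of quantifiers in the interpretation.

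We answer both questions positively.

\begin{theorem}\label{thm:main}
If $T$ is a locally modular strongly minimal theory and $M\models T$, then $T(M)$ is model complete.
\end{theorem}

\begin{theorem}\label{thm:categorical}
Let $T$ be an uncountably categorical theory which is locally modular or field-like. Then there is a $k$ so that, for every $M\models T$, every formula is equivalent modulo $T(M)$ to a $\Sigma_k$-formula.
\end{theorem}

Marker's examples show that $k$ must depend on $T$. Example \ref{ex:rankone} shows that, in contrast to \cite{DLR}, we cannot take $k=1$ even in Morley rank $1$. We do not give a bound on $k$ in terms of Morley rank.

The proof of Theorem \ref{thm:main} combines a geometric argument (section \ref{sec:moving}) with a counting argument (section \ref{sec:mc}), and it makes no use of the group. We prove Theorem \ref{thm:categorical} in section \ref{sec:categorical} and draw the consequences for recursive models in section \ref{sec:recursive}.

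\section{Background}

All theories are complete and have infinite models. We refer to \cite{MarBook,Pil} for stability theory. A $\Sigma_k$-formula has $k$ alternating blocks of quantifiers, the first existential. We write $\phi(\bar a,N)$ for the set of solutions of $\phi(\bar a,y)$ \emph{as evaluated in $N$}. The distinction matters, since we will consider substructures not yet known to be elementary.

In a strongly minimal structure, $\acl$ gives a pregeometry, whose dimension we denote by $\dim$. All independent $m$-tuples over a given set have the same type over that set. We call a formula \emph{generic} if it holds of tuples independent over its parameters. If $\phi(x,\bar y)$ is generic, then $\phi(a,\bar y)$ is generic for all but finitely many $a$. A \emph{circuit} is a minimal dependent tuple.

The pregeometry is \emph{modular} if for all finite $A$ and $B$,
\[
\dim(A\cup B)+\dim(\acl(A)\cap\acl(B))=\dim(A)+\dim(B).
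\]
It is \emph{locally modular} if it becomes modular after naming a non-algebraic element. This includes the disintegrated case.

\begin{fact}\label{fact:base}
Let $T$ be strongly minimal, let $M_0\models T$, and work in a saturated model of $T(M_0)$, so that $\acl(\emptyset)=M_0$.
\begin{enumerate}
\item If $\dim(\bar t/A)=\dim(\bar t)$, then every formula over $A$ which holds of $\bar t$ also holds of some tuple from $M_0$.
\item If $T$ is locally modular, then the pregeometry is modular.
\end{enumerate}
\end{fact}
\begin{proof}
The first statement says that non-forking extensions of types over a model are finitely satisfiable in that model. For the second, $T$ is one-based \cite[Chapter 2]{Pil}, so $A$ and $B$ are independent over $\acl^{eq}(A)\cap\acl^{eq}(B)$. Since $\acl(\emptyset)$ is infinite, every imaginary is interalgebraic with a real tuple. Thus $A$ and $B$ are independent over $\acl(A)\cap\acl(B)$.
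\end{proof}

Uncountably categorical theories are taken to be in countable signatures. Such a theory is $\omega$-stable of finite Morley rank, it has a strongly minimal set defined over each model \cite{BL}, and any two of its non-algebraic stationary types are non-orthogonal.

\begin{definition}
An uncountably categorical theory is \emph{locally modular} if its strongly minimal sets are locally modular. It is \emph{field-like} if some model interprets an algebraically closed field $K$ so that every definable subset of each $K^m$ is definable with parameters in $(K,+,\cdot)$.
\end{definition}

\section{Moving a circuit}\label{sec:moving}

For this section and the next, fix a locally modular strongly minimal theory $T$ and a model $M_0$, and let $T_0=T(M_0)$. Formulas may use the constants from $M_0$.

By Robinson's test, we must show that whenever $M\subseteq N$ are models of $T_0$, the structure $M$ is existentially closed in $N$. The main case is that of an existential formula $\psi(\bar a,y)$ with finitely many solutions in $N$, where $\bar a\in M$ is independent in $N$. If $\bar a$ were also independent in $M$, the two models would have equally many solutions, and so the same ones. But $\bar a$ may be dependent in $M$ by a formula with many quantifiers. Our strategy is to replace $\bar a$ by another tuple at which $M$ has the generic number of solutions.

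We move elements along the following relation. For single elements, counting works at once, as in \cite[Theorem 3.1]{Las}.

\begin{definition}
For $N\models T_0$ and $a,b\in N\setminus M_0$, we write $a\sim b$ if there is an existential formula $\chi(x,y)$ so that $\chi(a,N)$ is finite and contains $b$.
\end{definition}

\begin{lemma}\label{lem:pairs}
The relation $\sim$ is symmetric, and related elements are interalgebraic. If $M\subseteq N$ are models of $T_0$, $a\in M$, and $a\sim b$ in $N$, then $b\in M$.
\end{lemma}
\begin{proof}
Let $\chi$ witness $a\sim b$. As $a\notin M_0$, the formula $\chi$ fails of independent pairs. As $b\notin M_0$, it follows that $\chi(N,b)$ is finite. This gives the first statement.

For the second, $a$ realizes the unique non-algebraic $1$-type of $T_0$ both in $M$ and in $N$, so $|\chi(a,M)|=|\chi(a,N)|$. Since $\chi$ is existential, $\chi(a,M)\subseteq\chi(a,N)$. Thus the two sets are equal.
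\end{proof}

The next lemma is our only use of modularity. It shows that two coordinates of a circuit can be moved along $\sim$ in infinitely many ways while the others stay fixed. In a vector space with the circuit $a+c=b$, this amounts to adding the same constant to $a$ and $b$.

\begin{lemma}\label{lem:move}
Let $N\models T_0$, and let $(a,\bar c,b)$ be a circuit in $N$, where $\bar c$ has length $r\geq 1$. Let $\psi$ be a non-generic existential formula which holds of $(a,\bar c,b)$. For every finite $F\subseteq N$, there are $a',b',w,w'\in N$ so that
\[
a'\notin F,\qquad N\models\psi(a',\bar c,b'),\qquad a\sim w\sim a',\qquad b\sim w'\sim b'.
\]
\end{lemma}
\begin{proof}
We first build a configuration in a large saturated elementary extension of $N$, and then we specialize its parameters to $M_0$.

Take an automorphism which fixes $\acl(\bar c)$ pointwise and sends $a$ to some $a'\notin N$. Let $b'$ be the image of $b$. Then $(a',\bar c,b')$ is a circuit satisfying $\psi$, so $b'\notin N$. In particular, both $(a,a',\bar c)$ and $(b,b',\bar c)$ are independent.

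\medskip
\noindent\textbf{Claim 1.} There is an element $u\in(\acl(a,a')\cap\acl(b,b'))\setminus M_0$.

\begin{proof}
We have $\dim(a,b)=2$, $\dim(\bar c)=r$, and $\dim(a,\bar c,b)=r+1$. By modularity, there is $v\in\acl(a,b)\cap\acl(\bar c)$ outside $M_0$. Since $a\notin\acl(\bar c)$, the pair $(a,v)$ is independent, so $b\in\acl(a,v)$. Our automorphism fixes $v$, so also $b'\in\acl(a',v)$. Thus $\dim(a,a',b,b')\leq 3$, while $\dim(a,a')=\dim(b,b')=2$. A second use of modularity gives $u$.
\end{proof}

Take an automorphism fixing $\acl(a,a')$ pointwise and sending $\bar c$ to a tuple $\bar d$ independent over $Na'$. Let $p,p'$ be the images of $b,b'$. Take another automorphism fixing $\acl(b,b')$ pointwise and sending $\bar c$ to a tuple $\bar e$ independent over $Na'\bar d$. Let $q,q'$ be the images of $a,a'$. Then
\begin{equation}\label{eq:four}
(a,\bar d,p),\qquad (a',\bar d,p'),\qquad (q,\bar e,b),\qquad (q',\bar e,b')
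\end{equation}
are circuits satisfying $\psi$. Let
\[
\bar t=(p,p',d_2,\dots,d_r,\;q,q',e_2,\dots,e_r).
\]

\noindent\textbf{Claim 2.} $\dim(\bar t/N)=\dim(\bar t)$.

\begin{proof}
The last two automorphisms both fix $u$, so $u\in\acl(p,p')\cap\acl(q,q')$. Thus the $(2r+2)$-tuple $\bar t$ is dependent, and $\dim(\bar t)\leq 2r+1$. On the other hand, $a,b\in N$, so the first three circuits in \eqref{eq:four} show in turn that $d_1$, $a'$, and $e_1$ lie in $\acl(N\bar t)$. The $(2r+1)$-tuple $(a',\bar d,\bar e)$ is independent over $N$, so $\dim(\bar t/N)\geq 2r+1$.
\end{proof}

Since $\psi$ is non-generic, there is a number $K$ so that whenever all but one of its variables are filled by an independent tuple, at most $K$ values of the remaining variable satisfy $\psi$. So $\bar t$ satisfies the formula over $N$ which says that there exist $a',b',d_1,e_1$ so that:
\begin{itemize}
\item $\psi(a',\bar c,b')$ holds and $a'\notin F$;
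\item $\psi$ holds of each tuple in \eqref{eq:four};
\item in each of these four tuples, each coordinate has at most $K$ values which satisfy $\psi$ together with the other coordinates.
\end{itemize}
By Claim 2 and Fact \ref{fact:base}, some tuple from $M_0$ satisfies this formula. We now let $\bar t$ denote that tuple, and we let $a',b',d_1,e_1$ denote witnesses in $N$.

Each tuple in \eqref{eq:four} now consists of constants together with one of the pairs $(a,d_1)$, $(a',d_1)$, $(e_1,b)$, $(e_1,b')$. By the third condition, each of these pairs is interalgebraic, so none of the six elements is in $M_0$. Substituting the constants into $\psi$ gives existential formulas witnessing $a\sim d_1\sim a'$ and $b\sim e_1\sim b'$.
\end{proof}

\section{Model completeness}\label{sec:mc}

We now move the coordinates of $\bar a$ one at a time until $M$ sees the generic number of solutions.

\begin{lemma}\label{lem:closed}
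Let $M\subseteq N$ be models of $T_0$, and let $\bar a\in M$ be independent in $N$. If $\psi(\bar x,y)$ is existential and $\psi(\bar a,N)$ is finite, then $\psi(\bar a,N)\subseteq M$.
\end{lemma}
\begin{proof}
We use induction on the length $m$ of $\bar a$. Fix $b\in\psi(\bar a,N)$. We may assume $b\notin M_0$, so $m\geq 1$. The case $m=1$ is Lemma \ref{lem:pairs}, so suppose $m\geq 2$.

First suppose that $(\bar a,b)$ is not a circuit in $N$. After reordering, $b\in\acl(a_1,\dots,a_{m-1})$, so $a_m\notin\acl(a_1,\dots,a_{m-1},b)$. By Fact \ref{fact:base}, there is $e\in M_0$ so that $\psi(a_1,\dots,a_{m-1},e,N)$ contains $b$ and has the same finite size as $\psi(\bar a,N)$. By induction, $b\in M$.

Now suppose that $(\bar a,b)$ is a circuit in $N$. Let $K=|\psi(\bar a,N)|$, and let $\gamma(\bar x)$ be the formula $\exists^{=K}y\,\psi(\bar x,y)$. Then $\gamma$ is generic and $\psi$ is not. Starting with $b_0=b$, we choose $a'_i\in M$ and $b_i\in N$ so that for each $i\leq m$:
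\begin{enumerate}
\item in $N$, the tuple $(a'_1,\dots,a'_i,a_{i+1},\dots,a_m,b_i)$ is a circuit satisfying $\psi$;
\item in $N$, the element $b_i$ is joined to $b$ by a finite $\sim$-chain;
\item in $M$, the formula $\gamma(a'_1,\dots,a'_i,x_{i+1},\dots,x_m)$ is generic.
\end{enumerate}
These hold for $i=0$. Suppose they hold for $i-1$. Let $F$ be the set of $e\in M$ so that $\gamma(a'_1,\dots,a'_{i-1},e,x_{i+1},\dots,x_m)$ is not generic in $M$. By (3), $F$ is finite. Apply Lemma \ref{lem:move} in $N$ to the coordinates $a_i$ and $b_{i-1}$ of the circuit in (1). This gives $a'_i\notin F$ and $b_i$. Since $a_i\in M$, Lemma \ref{lem:pairs} shows that $a'_i\in M$. We have replaced two coordinates by interalgebraic elements, so the new tuple is still a circuit. Thus all three conditions hold for $i$.

At the end, $M\models\gamma(\bar a')$ by (3). Also $N\models\gamma(\bar a')$, since $\bar a'$ is independent in $N$. So $\psi(\bar a',M)$ and $\psi(\bar a',N)$ both have size $K$. The first is contained in the second, so they are equal and $b_m\in M$. By (2) and Lemma \ref{lem:pairs}, $b\in M$.
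\end{proof}

It remains to reduce an arbitrary existential formula to this case.

\begin{theoremOne}
If $T$ is a locally modular strongly minimal theory and $M_0\models T$, then $T(M_0)$ is model complete.
\end{theoremOne}
\begin{proof}
Let $M\subseteq N$ be models of $T_0$. Suppose that $N\models\phi(\bar a,\bar b)$, where $\phi$ is quantifier-free and $\bar a\in M$. We must find a solution of $\phi(\bar a,\bar y)$ in $M$.

Among the models of $T_0$ containing $N$ as a substructure, choose one in which $s=\dim(\bar a,\bar b)$ is as large as possible. We may replace $N$ by this model. Then $T_0$, the atomic diagram of $N$, and the sentences $\neg\eta(\bar a,\bar b)$ for $\eta$ of Morley rank at most $s$ are jointly inconsistent. By compactness, $(\bar a,\bar b)$ satisfies an existential formula $\theta$ of Morley rank at most $s$. We may assume that $\theta$ implies $\phi$.

Working in $N$, write $\bar a=\bar a_0\bar a_1$ and $\bar b=\bar b_0\bar b_1$, where $\bar a_0$ is a basis for $\bar a$ and $\bar b_0$ is a basis for $\bar b$ over $\bar a$. The tuple $\bar a_0\bar b_0$ is independent of length $s$, so $\theta(\bar a_0,\bar x_1,\bar b_0,\bar y_1)$ has finitely many solutions. By Fact \ref{fact:base}, there is $\bar e\in M_0$ so that $\theta(\bar a_0,\bar x_1,\bar e,\bar y_1)$ has the same finite number of solutions, one of which has the form $(\bar a_1,\bar b'_1)$.

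The projection of this finite set to any one coordinate is existentially definable over $\bar a_0$. By Lemma \ref{lem:closed}, $\bar b'_1\in M$. Since $\phi$ is quantifier-free, $M\models\phi(\bar a,\bar e,\bar b'_1)$.
\end{proof}

Lemma \ref{lem:pairs} used that there is only one non-algebraic $1$-type. In the disintegrated case, \cite{DLR} shows that Morley rank $1$ and uncountable categoricity suffice. This is false for locally modular theories.

\begin{example}\label{ex:rankone}
For a non-zero $\mathbb Q$-vector space $V$, let $M_V$ consist of $V$ and two new points $y_v,z_v$ for each $v\in V$. The signature has one ternary relation $R$. It holds of the triples $(u,v,2u+3v)$ and $(v,y_v,z_v)$ for $u,v\in V$. The formula $\exists w\,R(x,x,w)$ defines $V$, and from this we can define addition and the maps $v\mapsto y_v$ and $v\mapsto z_v$. So $M_V$ is interdefinable with a vector space together with two labeled copies of it. Its theory is uncountably categorical, locally modular, and of Morley rank $1$. The models are the structures $M_V$, and inclusions of vector spaces induce elementary embeddings.

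Fix any model $M_U$ and any $V\supsetneq U$. Form $V'$ by adding to $V$ independent vectors $e_v$ for $v\in V\setminus U$. Let $f\colon M_V\to M_{V'}$ be the identity on $V\cup M_U$, and let $f(y_v)=e_v$ and $f(z_v)=2v+3e_v$ for $v\notin U$. Comparing coefficients of the $e_v$, we see that the only instances of $R$ in the range of $f$ which meet $V'\setminus V$ are the triples $(v,e_v,2v+3e_v)$. Thus $f$ is an embedding over $M_U$. It is not elementary, since $y_v\notin V$ and $f(y_v)\in V'$. So the elementary diagram of $M_U$ is not model complete.
\end{example}

\section{Uncountably categorical theories}\label{sec:categorical}

Fix $T$ as in Theorem \ref{thm:categorical}. Let $W$ be a locally modular strongly minimal set in the first case, and the field $K$ in the second. Choose a countable model $M_0$ over which $W$ is defined, together with its field operations in the second case. We work in $T_0=T(M_0)$. We will show that a bounded number of quantifiers suffices to describe a model in terms of $W$.

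We use the following form of Zilber's ladder theorem \cite{Zil}.

\begin{fact}\label{fact:ladder}
There are finitely many $\emptyset$-definable families $(Z_{\bar v})_{\bar v}$ of sets in $T_0^{eq}$, each with a $\emptyset$-definable partial function $h$, so that:
\begin{enumerate}
\item Each non-empty $Z_{\bar v}$ has a \emph{generator}, that is, a tuple $\bar b$ from $Z_{\bar v}$ with $Z_{\bar v}\subseteq\{h(\bar v,\bar b,\bar w):\bar w\in W\}$.
\item Let $W_0=W$, and let $W_{i+1}$ be the union of $W_i$ and all the sets $Z_{\bar v}$ with $\bar v$ from $W_i$. Then some $W_r$ contains the home sort.
\end{enumerate}
\end{fact}
\begin{proof}
Every non-algebraic stationary type is non-orthogonal to $W$, and ranks are finite. So by \cite[Chapter 7, \S4]{Pil}, each element $a$ is the last term of a finite sequence of imaginaries, each of which has a $W$-internal (possibly algebraic) type over the tuple $\bar v$ of its predecessors. The realizations of such a type lie in the definable closure of $W$ and a fixed finite tuple. By compactness, some formula in the type defines a set $Z_{\bar v}$ which is the image of a definable partial function on a power of $W$. The graph of this function is a relation on $Z_{\bar v}\cup W$, so by stability it is definable over $\bar v\cup Z_{\bar v}\cup W$. Absorbing the parameters from $W$ into $\bar w$ gives $h$ and a generator. We let the family be empty at those $\bar v$ for which there is no generator. By compactness again, finitely many such sequences of families cover the home sort.
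\end{proof}

We adjoin to the universe the finitely many imaginary sorts involved, with predicates for the sorts and for the graphs of the quotient maps. We also replace function symbols by their graphs. Translating back to the original signature adds only a fixed number of quantifier blocks, so it suffices to prove Theorem \ref{thm:categorical} in this setting.

Fix $j\geq 1$ so that all of the following are $\Sigma_j$-definable: the sets $W_0,\dots,W_r$, the families $Z_{\bar v}$, the graphs of the functions $h$, the relations ``$\bar b$ is a generator of $Z_{\bar v}$'', and in the field-like case the graphs of the field operations.

The next lemma is Shelah's proof of the definability of types \cite[Chapter II]{She}, with the quantifiers counted.

\begin{lemma}\label{lem:definable}
Let $M\models T_0$, $X\subseteq M$, and $\bar a\in M$, and let $\chi(\bar x,\bar w)$ be $\Sigma_l$. Then there are a $\Sigma_{l+1}$-formula $\delta(\bar w,\bar z)$ and $\bar e\in X$ so that $M\models\chi(\bar a,\bar d)\leftrightarrow\delta(\bar d,\bar e)$ for all $\bar d\in X$.
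\end{lemma}
\begin{proof}
Write $R(\eta)\geq n$ if there are tuples $\bar w_s$ for $s\in 2^{<n}$ and realizations $\bar x_t$ of $\eta$ for $t\in 2^n$ so that $\chi(\bar x_t,\bar w_{t\restriction i})$ holds exactly when $t(i)=1$. By stability, $R$ is bounded. Consider the finite conjunctions of formulas $\chi(\bar x,\bar d)$ and $\neg\chi(\bar x,\bar d)$, with $\bar d\in X$, which hold of $\bar a$. Choose one, $\eta$, with $n=R(\eta)$ least.

Let $\bar d\in X$. Whichever of $\eta\wedge\chi(\bar x,\bar d)$ and $\eta\wedge\neg\chi(\bar x,\bar d)$ holds of $\bar a$ has $R\geq n$. They cannot both have $R\geq n$, as then $R(\eta)>n$. So $\chi(\bar a,\bar d)$ holds if and only if $R(\eta\wedge\chi(\bar x,\bar d))\geq n$, which is a $\Sigma_{l+1}$ condition.
\end{proof}

\begin{definition}
Fix $M\models T_0$ and tuples $\bar a,\bar a'\in M$, possibly empty. A map $\sigma$ between subsets of $M$ is \emph{$l$-correct} if
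\[
M\models\chi(\bar a,\bar d)\leftrightarrow\chi(\bar a',\sigma\bar d)
\]
for every $\Sigma_l$-formula $\chi$ and every tuple $\bar d$ from the domain of $\sigma$.
\end{definition}

We extend correct maps up the ladder, at a cost of three quantifiers per step. Recursive saturation is meant relative to an enumeration of the signature.

\begin{lemma}\label{lem:step}
Let $l\geq j$ and $i<r$, and let $\sigma$ be an $(l+3)$-correct permutation of $W_i(M)$. Suppose that $(M,\sigma)$ is countable and recursively saturated. Then $\sigma$ extends to an $l$-correct permutation of $W_{i+1}(M)$.
\end{lemma}
\begin{proof}
List the non-empty sets $Z_{\bar v}$ with $\bar v\in W_i(M)$. Let $Y_n$ be the union of the first $n$ of them, and let $Y'_n$ be the union of the corresponding sets $Z_{\sigma\bar v}$. Let $\bar b_n$ consist of a generator for each of the first $n$. Let $S_n$ be the set of bijections $\tau\colon Y_n\to Y'_n$ so that $\sigma\cup\tau$ is an $l$-correct map.

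\medskip
\noindent\textbf{Claim.} The map $\tau\mapsto\tau(\bar b_n)$ is a bijection from $S_n$ to the set of $\bar b'$ so that
\begin{equation}\label{eq:match}
\forall\bar w\in W_i\,\bigl(\chi(\bar a,\bar b_n,\bar w)\leftrightarrow\chi(\bar a',\bar b',\sigma\bar w)\bigr)\quad\text{for all $\Sigma_l$-formulas $\chi$.}
\end{equation}
Further, $S_n$ is non-empty.

\begin{proof}
Any $\tau\in S_n$ must send $h(\bar v,\bar b,\bar w)\in Z_{\bar v}$ to $h(\sigma\bar v,\tau\bar b,\sigma\bar w)$, where $\bar b$ is the chosen generator. So $\tau$ is determined by $\tau(\bar b_n)$. Conversely, given $\bar b'$ satisfying \eqref{eq:match}, use this rule to define $\tau$. Since the graph of $h$ is $\Sigma_j$, a $\Sigma_l$-statement about values of $h$ is a $\Sigma_l$-statement about their arguments. So $\sigma\cup\tau$ is well defined, injective, and $l$-correct, and $\tau$ maps $Z_{\bar v}$ into $Z_{\sigma\bar v}$. Being a generator is $\Sigma_j$, so $\bar b'$ consists of generators. As $\sigma$ permutes $W(M)$, it follows that $\tau$ is onto $Y'_n$.

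By recursive saturation, it remains to satisfy \eqref{eq:match} for a finite set $\Delta$ of formulas. For each $\chi\in\Delta$, Lemma \ref{lem:definable} gives a $\Sigma_{l+1}$-formula $\delta_\chi(\bar w,\bar e)$, with $\bar e\in W_i(M)$, which agrees with $\chi(\bar a,\bar b_n,\bar w)$ on $W_i(M)$. Then $(\bar a,\bar e)$ satisfies the $\Sigma_{l+3}$-formula
\[
\exists\bar y\bigwedge_{\chi\in\Delta}\forall\bar w\in W_i\,\bigl(\chi(\bar x,\bar y,\bar w)\leftrightarrow\delta_\chi(\bar w,\bar z)\bigr).
\]
So $(\bar a',\sigma\bar e)$ satisfies it too. Since $\sigma$ preserves each $\delta_\chi$ and its negation, any witness is the required $\bar b'$.
\end{proof}

We now choose members of the $S_n$ coherently. Let $G_n$ be the group of permutations of $Y_n$ which preserve all $\Sigma_l$-formulas over $\bar a\cup W_i$ and their negations. Then $S_n=\tau G_n$ for any $\tau\in S_n$. The first part of the Claim did not use saturation or countability. So it applies in every elementary extension of $M$, with $\sigma$ the identity and $\bar a'=\bar a$. It identifies $G_n$ with a type-definable group acting definably on $Y_n$. By $\omega$-stability, $G_n$ is definable and has the descending chain condition on definable subgroups \cite[Chapter 7]{MarBook}.

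For $m\geq n$, restriction is a definable homomorphism $G_m\to G_n$, and the image of $S_m$ in $S_n$ is a coset of the image of $G_m$. So, as $m$ grows, the images of $S_m$ in $S_n$ are eventually equal to one non-empty set $S^*_n$. Restriction maps $S^*_{n+1}$ onto $S^*_n$. We can therefore choose $\tau_1\subseteq\tau_2\subseteq\cdots$ with $\tau_n\in S^*_n$, and $\sigma\cup\bigcup_n\tau_n$ is as required.
\end{proof}

Let $c=j+3r$.

\begin{lemma}\label{lem:lift}
Every $c$-correct permutation $\sigma$ of $W(M)$ is $l$-correct for all $l$.
\end{lemma}
\begin{proof}
Being $l$-correct is expressed by first order sentences about $(M,\sigma,\bar a,\bar a')$, so we may assume that $M$ is countable. Pass to a countable recursively saturated elementary extension of $(M,\sigma)$ and apply Lemma \ref{lem:step}. Repeat with the extended permutation. After $r$ rounds, we have a $j$-correct permutation of $W_r$ in an elementary extension of $M$, and it extends $\sigma$. Since $W_r$ contains the home sort, this permutation is induced by an automorphism sending $\bar a$ to $\bar a'$.
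\end{proof}

\begin{theoremTwo}
Let $T$ be an uncountably categorical theory which is locally modular or field-like. Then there is a $k$ so that, for every $M\models T$, every formula is equivalent modulo $T(M)$ to a $\Sigma_k$-formula.
\end{theoremTwo}
\begin{proof}
Work in a large saturated model of $T_0$. Let $\W$ be the structure on $W$ with a relation symbol for each $\Sigma_c$-formula. Each automorphism of $\W$ is $c$-correct for the empty tuples, so it is elementary by Lemma \ref{lem:lift}. Thus tuples with the same type in $\W$ have the same type in $T_0$. By compactness, every $\emptyset$-definable relation on $W$ is $\emptyset$-definable in $\W$.

Each such relation is in fact existentially definable in $\W$, with parameters from $W(M_0)$. In the locally modular case, $\W$ is a locally modular strongly minimal structure with $W(M_0)$ as an elementary substructure, so this is Theorem \ref{thm:main}. In the field-like case, it follows from quantifier elimination for algebraically closed fields. In either case, every $\emptyset$-definable relation on $W$ is $\Sigma_{c+1}$ in $T_0$.

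Now fix a formula $\phi(\bar x)$. Apply Lemma \ref{lem:lift} with $\sigma$ the identity. It shows that in every model, two tuples which satisfy the same $\Sigma_c$-formulas over $W$ agree on $\phi$. By compactness, the instances over $W$ of some finite set $\Delta$ of $\Sigma_c$-formulas suffice for this.

Suppose that $\phi(\bar a)$ holds. By Lemma \ref{lem:definable}, there are $\Sigma_{c+1}$-formulas $\delta_\chi$ and a tuple $\bar e\in W$ so that $(\bar a,\bar e)$ satisfies the $\Pi_{c+2}$-formula
\[
E(\bar x,\bar z):=\bigwedge_{\chi\in\Delta}\forall\bar w\in W\,\bigl(\chi(\bar x,\bar w)\leftrightarrow\delta_\chi(\bar w,\bar z)\bigr).
\]
Let $\theta(\bar z)$ be a $\Sigma_{c+1}$-formula defining the set of $\bar z\in W$ so that $\forall\bar x\,(E(\bar x,\bar z)\to\phi(\bar x))$. By the choice of $\Delta$, $\theta(\bar e)$ holds. So the $\Sigma_{c+3}$-formula $\exists\bar z\,(\theta(\bar z)\wedge E(\bar x,\bar z))$ holds of $\bar a$ and implies $\phi$. By compactness, $\phi$ is equivalent to a finite disjunction of such formulas.

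Translating back to the original signature gives a $k$ which works for $M_0$. Finally, if a formula $\phi(\bar x)$ of $T$ is equivalent in $M_0$ to $\psi(\bar x,\bar m)$, then $T\models\exists\bar z\,\forall\bar x\,(\phi(\bar x)\leftrightarrow\psi(\bar x,\bar z))$. So the same $k$ works for every model of $T$.
\end{proof}

\section{Consequences for recursive models}\label{sec:recursive}

We remove the constants by the argument used in \cite{GHLLM} for $k=1$. Whenever we speak of recursive models, the signature is recursive.

\begin{lemma}\label{lem:axioms}
Let $M\models T$ and $k\geq 1$, and suppose that every formula is equivalent modulo $T(M)$ to a $\Sigma_k$-formula. Then $T$ is $\Sigma_{k+2}$-axiomatizable. If $T$ has a recursive model, then $T$ is recursive in $0^{(k+1)}$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of $\Pi_{k+1}$-sentences in $T(M)$. For each $\Pi_k$-formula, $\Gamma$ contains an equivalence with a $\Sigma_k$-formula. By induction, every sentence is equivalent modulo $\Gamma$ to a $\Sigma_k$-sentence, and $\Gamma$ decides all of these. So $\Gamma$ axiomatizes $T(M)$.

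Suppose that $N$ satisfies the $\Sigma_{k+2}$-sentences of $T$. Quantifying out the constants shows that each finite part of $\Gamma$ holds in an expansion of $N$. So an elementary extension of $N$ expands to a model of $\Gamma$, and $N\models T$.

The set of $\Sigma_{k+2}$-sentences true in a recursive model is r.e.\ in $0^{(k+1)}$. A complete theory with such a set of axioms is recursive in $0^{(k+1)}$.
\end{proof}

Harrington \cite{Har} and Khisamiev \cite{Khi} showed that every countable model of a decidable uncountably categorical theory has a decidable presentation, and their result relativizes to any oracle. Combining this with Lemma \ref{lem:axioms} and our two theorems gives the following.

\begin{corollary}\label{cor:sm}
Every locally modular strongly minimal theory is $\Sigma_3$-axiomatizable. If it has a recursive model, then it is recursive in $0''$, and all of its countable models have $0''$-decidable presentations.
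\end{corollary}

\begin{corollary}\label{cor:cat}
Every locally modular or field-like uncountably categorical theory is $\Sigma_n$-axiomatizable for some $n$. If it has a recursive model, then it is arithmetical, and a single arithmetical degree decides a presentation of each of its countable models.
\end{corollary}

The degree $0''$ in Corollary \ref{cor:sm} is optimal, already for disintegrated theories \cite{KLLS}. For arbitrary strongly minimal theories with a recursive model, Andrews and Knight \cite{AK} showed that $0'''$ computes a copy of every countable model, and Andrews, Lempp, and Schweber \cite{ALS} showed that $0''$ does not always do so. Corollary \ref{cor:cat} shows that the use of a counterexample to Zilber's conjecture in \cite{And} was unavoidable: every non-arithmetical uncountably categorical theory with a recursive model violates the trichotomy.

\begin{thebibliography}{GHL{\etalchar{+}}03}
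\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[And13]{And} U.~Andrews, \emph{The degrees of categorical theories with recursive models}, Proc. Amer. Math. Soc. 141 (2013), 2501--2514.

\bibitem[AK18]{AK} U.~Andrews and J.~F. Knight, \emph{Strongly minimal theories with recursive models}, J. Eur. Math. Soc. 20 (2018), 1561--1594.

\bibitem[ALS21]{ALS} U.~Andrews, S.~Lempp, and N.~Schweber, \emph{Building models of strongly minimal theories}, Adv. Math. 386 (2021).

\bibitem[AM14]{AM} U.~Andrews and A.~Medvedev, \emph{Recursive spectra of strongly minimal theories satisfying the Zilber trichotomy}, Trans. Amer. Math. Soc. 366 (2014), 2393--2417.

\bibitem[BL71]{BL} J.~T. Baldwin and A.~H. Lachlan, \emph{On strongly minimal sets}, J. Symbolic Logic 36 (1971), 79--96.

\bibitem[DLR06]{DLR} A.~Dolich, M.~C. Laskowski, and A.~Raichev, \emph{Model completeness for trivial, uncountably categorical theories of Morley rank 1}, Arch. Math. Logic 45 (2006), 931--945.

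\bibitem[GHLLM03]{GHLLM} S.~S. Goncharov, V.~S. Harizanov, M.~C. Laskowski, S.~Lempp, and C.~F.~D. McCoy, \emph{Trivial, strongly minimal theories are model complete after naming constants}, Proc. Amer. Math. Soc. 131 (2003), 3901--3912.

\bibitem[GK04]{GK} S.~S. Goncharov and B.~Khoussainov, \emph{Complexity of theories of computable categorical models}, Algebra and Logic 43 (2004), 365--373.

\bibitem[Har74]{Har} L.~Harrington, \emph{Recursively presentable prime models}, J. Symbolic Logic 39 (1974), 305--309.

\bibitem[Hru93]{Hru} E.~Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993), 147--166.

\bibitem[Khi74]{Khi} N.~G. Khisamiev, \emph{Strongly constructive models of a decidable theory}, Izv. Akad. Nauk Kazakh. SSR Ser. Fiz.-Mat. (1974), no.~1, 83--84.

\bibitem[KLLS07]{KLLS} B.~M. Khoussainov, M.~C. Laskowski, S.~Lempp, and R.~Solomon, \emph{On the computability-theoretic complexity of trivial, strongly minimal models}, Proc. Amer. Math. Soc. 135 (2007), 3711--3721.

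\bibitem[Las15]{Las} M.~C. Laskowski, \emph{Characterizing model completeness among mutually algebraic structures}, Notre Dame J. Form. Log. 56 (2015), 463--470.

\bibitem[Mar89]{Mar} D.~Marker, \emph{Non $\Sigma_n$ axiomatizable almost strongly minimal theories}, J. Symbolic Logic 54 (1989), 921--927.

\bibitem[Mar02]{MarBook} D.~Marker, \emph{Model Theory: An Introduction}, Springer, 2002.

\bibitem[Pil96]{Pil} A.~Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem[She90]{She} S.~Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, 2nd ed., North-Holland, 1990.

\bibitem[Zil93]{Zil} B.~Zilber, \emph{Uncountably Categorical Theories}, American Mathematical Society, 1993.

\end{thebibliography}

\end{document}
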